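\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb,mathrsfs}
\usepackage{times}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\co}{{\mathcal O}}
\newcommand{\sC}{{\mathscr C}}
\newcommand{\sh}{{\mathscr H}}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\di}{\partial}
\newcommand{\dbar}{\bar\partial}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\red}{\hfill $\diamond$}

\theoremstyle{plain}
\newtheorem{thm}{\sc Theorem}
\newtheorem{lem}{\sc Lemma}[section]
\newtheorem{d-thm}[lem]{\sc Theorem}
\newtheorem{prop}[lem]{\sc Proposition}
\theoremstyle{definition}
\newtheorem*{s-defn}{\sc Definition}
\newtheorem*{s-rmk}{\sc Remark}

\title{Bergman interpolation on asymptotically flat Riemann surfaces:\\ a short proof}
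\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Varolin's density theorem for interpolation in weighted Bergman spaces on a punctured compact Riemann surface with Euclidean and cylindrical ends. The necessary density bounds, strict and non-strict, come from one application of Stokes' Theorem to a solution of the $\dbar$-equation that vanishes on the sequence. The sequence is never moved or enlarged, and no weak limits are taken. Both directions rest on H\"ormander's Theorem and are proved directly on the surface.
\end{abstract}

\maketitle

\section*{Introduction}

The interpolation problem asks on which discrete sets the values of a square-integrable holomorphic function can be prescribed freely. Let $X$ be an open Riemann surface with a smooth conformal metric $\omega$, viewed as a positive $(1,1)$-form. Fix a weight $\vp:X\to{\mathbb R}$ and a closed discrete set $\Gamma\subset X$.
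\begin{enumerate}
\item[(a)] The Hilbert spaces $\sh^2(X,e^{-\vp}\omega)$ and $\ell^2(\Gamma,e^{-\vp})$ consist of the $F\in\co(X)$ and the $f:\Gamma\to\C$, respectively, for which
\[
\|F\|^2:=\int_X|F|^2e^{-\vp}\omega<\infty,\qquad \|f\|^2_\Gamma:=\sum_{\gamma\in\Gamma}|f(\gamma)|^2e^{-\vp(\gamma)}<\infty .
\]
\item[(b)] The set $\Gamma$ is an {\it interpolation sequence} if every $f\in\ell^2(\Gamma,e^{-\vp})$ is the restriction of some $F\in\sh^2(X,e^{-\vp}\omega)$. It is {\it uniformly separated} if the $\omega$-geodesic distances between its distinct points have a positive lower bound.
\end{enumerate}

In this paper $X$ is a compact Riemann surface $Y$ with finitely many punctures, and $\omega$ is {\it asymptotically flat} in the sense of \cite{v}. This means that the punctures have disjoint punctured-disk neighborhoods $U_1,\dots,U_N$, the {\it ends}, each of one of two types. We write $dA=\frac{\ii}{2}d\zeta\wedge d\bar\zeta$.
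\begin{enumerate}
\item[(i)] {\it Euclidean:} $U_j=\Omega_j:=\{|\zeta|>\rho_j\}$, and $\omega$ is a constant multiple of $dA$.
\item[(ii)] {\it Cylindrical:} $U_j=\Omega_j/2\pi\ii\,\Z$ with $\Omega_j:=\{\re\zeta>\rho_j\}$, and $\omega$ is a constant multiple of $dA$.
\end{enumerate}
In the coordinate $w=1/\zeta$, respectively $w=e^{-\zeta}$, these are the metrics $|w|^{-4}|dw|^2$ and $|w|^{-2}|dw|^2$. We put $\Delta:=\ii\di\dbar$ and write ${\rm R}(\omega)$ for the curvature form of $\omega$. The upper density $D^+_\vp(\Gamma)$ is defined below. Our aim is to prove the main theorem of \cite{v}.

\begin{thm}[Varolin]\label{main}
Let $(X,\omega)$ be as above, and let $\vp\in\sC^2(X)$ satisfy
\begin{equation}\label{curv}
m\omega\le\Delta\vp+{\rm R}(\omega)\le M\omega
\end{equation}
for some constants $0<m<M$. Let $\Gamma\subset X$ be closed and discrete.
\begin{enumerate}
\item[($+$)] If $\Gamma$ is uniformly separated and $D^+_\vp(\Gamma)<1$, then $\Gamma$ is an interpolation sequence.
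\item[($-$)] If $\Gamma$ is an interpolation sequence, then it is uniformly separated and $D^+_\vp(\Gamma)\le1$. If no end is cylindrical, then $D^+_\vp(\Gamma)<1$.
\end{enumerate}
\end{thm}

\begin{s-rmk}
As is pointed out in \cite{v}, an example of Borichev and Lyubarskii \cite{bl} shows that an interpolation sequence can have density $1$ at a cylindrical end.
\red
\end{s-rmk}

For the weight $|\zeta|^2$ on $\C$, the theorem is due to Seip and Wallst\'en \cite{s,sw}. For weights on $\C$ with $\Delta\vp$ comparable to $dA$, Berndtsson and Ortega-Cerd\`a \cite{boc} proved sufficiency, and Ortega-Cerd\`a and Seip \cite{os} proved necessity. Finite Riemann surfaces were studied by Schuster and Varolin \cite{sv} and by Ortega-Cerd\`a \cite{oc}; the principle that only the behavior of $\Gamma$ near the boundary matters comes from the latter paper.

The proof in \cite{v} treats the plane and the cylinder first, and then passes to $X$. Sufficiency is deduced from an $L^2$ extension theorem of Ohsawa--Takegoshi type. Necessity follows \cite{os}. One shows that interpolation survives a small displacement of $\Gamma$, a change of weight, and the addition of a point. One then applies Jensen's formula, and gets strictness by contracting $\Gamma$ toward the center of a disk. The later proof of strict density bounds in $\C^n$ by Gr\"ochenig, Haimi, Ortega-Cerd\`a and Romero \cite{ghor} also deforms the sequence, and uses weak limits and localized frames. The recent work \cite{hwz} on the ball reduces strictness to \cite{ghor}.

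Our proof of necessity uses none of these stability results. If $\Gamma$ is an interpolation sequence, then H\"ormander's solution of $\dbar u=g\,d\bar\zeta$ can be corrected so that it vanishes on $\Gamma$. It can then be multiplied by a function $h$ with simple poles on $\Gamma$, and Stokes' Theorem bounds the weighted mean of $|h|$ over a domain $B$ by a multiple of $(|\di B|/|B|)^{1/2}$. We choose $h$ so that $\log|h|^2+\vp$ is the Green potential of $2\pi\delta_\Gamma-\Delta\vp$. On a large disk this potential must then have negative mean, and that is the strict density bound. On a piece of a cylinder a period has to be corrected, and this is where strictness is lost.

The closest precedent that we know is Luecking's theorem \cite{l} that a separated sequence in the unit disk is interpolating exactly when an associated weighted $\dbar$-equation can be solved with bounds. His proof that interpolation implies solvability goes through perturbing the sequence and adding points. Testing a $\dbar$-equation against holomorphic functions is classical, and the comparison of boundary with area recalls Landau's method \cite{la}. As far as we know, Proposition \ref{key} and its use to obtain density bounds are new. Our proof of sufficiency is the singular weight method of \cite{boc}, together with one Poisson equation on $Y$ that takes care of the compact part of $X$.

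It remains to define the density. When working in an end we pull $\Gamma$ and $\vp$ back to $\Omega_j$ without changing notation, so in a cylindrical end both become periodic. Let $D_r(z):=\{|\zeta-z|<r\}$. For $r>1$ and $D_r(z)\subset\Omega_j$, put
\[
N_r(z):=2\pi\sum_{\gamma\in\Gamma,\ 1<|\gamma-z|<r}\log\frac{r^2}{|\gamma-z|^2},
\qquad
Q_r(z):=\int_{D_r(z)}\log\frac{r^2}{|\zeta-z|^2}\,\Delta\vp(\zeta).
\]

\begin{s-defn}[\cite{v}]
The upper densities of $\Gamma$ in the end $U_j$ and in $X$ are
\[
D^+_{\vp,j}(\Gamma):=\limsup_{r\to\infty}\ \sup_{D_r(z)\subset\Omega_j}\frac{N_r(z)}{Q_r(z)}
\qquad\text{and}\qquad
D^+_\vp(\Gamma):=\max_j D^+_{\vp,j}(\Gamma).
\]
\end{s-defn}

\begin{s-rmk}
In \cite{v} the density is also presented as an infimum, which amounts to writing $\liminf$ for $\limsup$. The proof below covers both versions, because sufficiency uses only one large radius and necessity bounds the upper limit.
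\red
\end{s-rmk}

Section \ref{background} contains H\"ormander's Theorem and two elementary lemmas. Part ($+$) of Theorem \ref{main} is proved in Section \ref{suff}, and part ($-$) in Section \ref{nec}. These two sections are independent of each other.

\section{Background}\label{background}

The hypotheses of Theorem \ref{main} are in force throughout. The letters $C$ and $c$ denote positive constants that may depend on $X,\omega,\vp,\Gamma$ and on choices already fixed. With our normalization, $\Delta\log|\zeta|^2=2\pi\delta_0$ and $\Delta|\zeta|^2=2\,dA$. Since the ends are flat, \eqref{curv} gives constants $m_0,M_0>0$ such that
\begin{equation}\label{curv-end}
m_0\,dA\le\Delta\vp\le M_0\,dA\quad\text{on each }\Omega_j .
\end{equation}

\subsection{H\"ormander's Theorem}

Apart from textbook facts about Riemann surfaces and potentials, the only result we quote is the following.

\begin{d-thm}\label{hormander}
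Let $\psi\in L^1_{\rm loc}(X)$ satisfy $\Delta\psi+{\rm R}(\omega)\ge c\,\omega$ in the sense of currents, with $c>0$. For every $(0,1)$-form $\alpha$ for which the right side below is finite, there is a function $u$ with $\dbar u=\alpha$ and
\[
\int_X|u|^2e^{-\psi}\omega\le C\int_X|\alpha|^2_\omega e^{-\psi}\omega ,
\]
where $C$ depends only on $c$.
\end{d-thm}

This is H\"ormander's $L^2$ estimate in the form given in \cite[Chapter 5]{d}, applied on the Stein manifold $X$ to the tangent bundle with the metric $e^{-\psi}\omega$. If $\alpha$ is smooth, then so is $u$.

\subsection{Weights with bounded Laplacian}

Call $p\in X$ {\it far} if it lies in an end $U_j$, at Euclidean distance more than $1$ from $\di\Omega_j$. For such $p$, let $D_p\subset X$ be the flat unit disk about $p$, with coordinate $z_p=\zeta-\zeta(p)$. Only finitely many $p\in\Gamma$ are not far. For each of these, fix a coordinate disk $z_p:D_p\to\D$ centered at $p$, with $z_p$ extending to a coordinate near $\overline{D_p}$. On all the disks $D_p$, the metric $\omega$ is uniformly comparable to the Euclidean metric of $z_p$, and $|\Delta\vp|\le C\omega$.

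\begin{lem}\label{local}
Let $p$ be far or belong to $\Gamma$. The following hold with $C$ independent of $p$.
\begin{enumerate}
\item[(a)] There is $e_p\in\co(D_p)$ with $C^{-1}\le|e_p|^2e^{-\vp}\le C$ on $D_p$.
\item[(b)] Every smooth function $u$ on $D_p$ satisfies
\[
|u(p)|^2e^{-\vp(p)}\le C\int_{D_p}|u|^2e^{-\vp}\omega+C\sup_{D_p}|\dbar u|_\omega^2e^{-\vp}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Work in the coordinate $z=z_p$. The potential $P(z)=\frac1{2\pi}\int_\D\log|z-\xi|^2\Delta\vp(\xi)$ is uniformly bounded on $\D$. The function $\vp-P$ is harmonic, so it equals $\log|e_p|^2$ for a zero-free $e_p\in\co(\D)$. This proves (a).

For (b), put $a=u/e_p$, and fix $\eta\in\sC_0^\infty(\D)$ equal to $1$ near $0$. By the Cauchy--Pompeiu formula,
\[
|a(0)|=\left|\frac1\pi\int_\D\left(a\frac{\di\eta}{\di\bar z}+\eta\frac{\di a}{\di\bar z}\right)\frac{dA}{z}\right|
\le C\|a\|_{L^2(\D)}+C\sup_\D\left|\frac{\di a}{\di\bar z}\right| .
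\]
Now apply (a).
\end{proof}

\subsection{Averages and density}

Fix an end $U_j$, and consider on $\Omega_j$ the signed measure
\[
\sigma:=2\pi\delta_\Gamma-\Delta\vp,\qquad\text{where }\delta_\Gamma:=\sum_{\gamma\in\Gamma}\delta_\gamma .
\]
A {\it kernel} is a bounded, compactly supported, measurable function $k\ge0$ on $\C$ with $\int k\,dA=1$. We say that {\it $\sigma$ has $k$-mean at most $b$} if there is $\ell\ge1$ such that $k$ vanishes outside $D_\ell(0)$ and
\begin{equation}\label{mean}
\int k(\zeta-z)\,d\sigma(\zeta)\le b\qquad\text{whenever }D_\ell(z)\subset\Omega_j .
\end{equation}
The next lemma is a version of the familiar fact that Beurling densities do not depend on how one averages.

\begin{lem}\label{density}
Suppose $\Gamma$ is uniformly separated.
\begin{enumerate}
\item[(a)] If $D^+_{\vp,j}(\Gamma)<1$, then $\sigma$ has $k$-mean at most $-\ve$ for some radial kernel $k$ and some $\ve>0$.
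\item[(b)] If $\sigma$ has $k$-mean at most $b\in{\mathbb R}$ for some kernel $k$, then $D^+_{\vp,j}(\Gamma)\le1+\max(b/m_0,\,b/M_0)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $L_r(\zeta):=\log(r^2/|\zeta|^2)$ for $1<|\zeta|<r$, and $L_r:=0$ elsewhere. The integral of $\log(r^2/|\zeta|^2)\,dA$ is $\pi r^2$ over $D_r(0)$ and $\pi(1+\log r^2)$ over $D_1(0)$. So for $D_r(z)\subset\Omega_j$, \eqref{curv-end} gives $m_0\pi r^2\le Q_r(z)\le M_0\pi r^2$ and
\begin{equation}\label{NQ}
0\le\int L_r(\zeta-z)\,d\sigma(\zeta)-\big(N_r(z)-Q_r(z)\big)\le M_0\pi(1+\log r^2).
\end{equation}

(a) There are $a<1$ and arbitrarily large $r$ with $N_r\le aQ_r$. The integral in \eqref{NQ} is then at most $-(1-a)m_0\pi r^2+M_0\pi(1+\log r^2)$. Fix one such $r$ for which this is negative, and take $k=L_r/\int L_r\,dA$.

(b) Let $D_s(z)\subset\Omega_j$ with $s>2\ell$, and integrate \eqref{mean} over all centers in $D_{s-\ell}(z)$. We get $\int\kappa\,d\sigma\le b\pi(s-\ell)^2$, where $0\le\kappa\le1$, $\kappa=1$ on $D_{s-2\ell}(z)$, and $\kappa=0$ outside $D_s(z)$. By separation and \eqref{curv-end}, the annulus between these two disks has $|\sigma|$-measure at most $Cs$, and the closed unit disk about $z$ has $|\sigma|$-measure at most $C$. Hence
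\[
\sigma\big(\{1<|\zeta-z|<s\}\big)\le b\pi s^2+Cs .
\]
After increasing $C$, this also holds for $1<s\le2\ell$. Since $L_r=\int_1^r{\bf 1}_{\{1<|\zeta|<s\}}\frac{2\,ds}{s}$, it follows from \eqref{NQ} that $N_r(z)-Q_r(z)\le b\pi r^2+Cr$. Divide by $Q_r(z)$ and let $r\to\infty$.
\end{proof}

\section{Sufficiency}\label{suff}

In this section $\Gamma$ is uniformly separated and $D^+_\vp(\Gamma)<1$. Put $d_\Gamma:=\min(1,{\rm dist}_\omega(\cdot,\Gamma))$.

\subsection{A weight with poles on $\Gamma$}

\begin{prop}\label{weight}
There is a function $\psi\in L^1_{\rm loc}(X)$ such that
\[
\Delta\psi+{\rm R}(\omega)\ge c\,\omega\qquad\text{and}\qquad|\psi-\vp-\log d_\Gamma^2|\le C\quad\text{on }X-\Gamma .
\]
\end{prop}

\begin{proof}
We begin in an end, with $k$, $\ve$ and $\ell$ given by Lemma \ref{density}(a). Let
\[
E(\zeta):=\frac1{2\pi}\left(\log|\zeta|^2-\int\log|\zeta-\xi|^2k(\xi)\,dA(\xi)\right).
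\]
Then $\Delta E=\delta_0-k\,dA$, and $2\pi E-\log|\zeta|^2$ is continuous. Since $k$ is radial, $E$ vanishes for $|\zeta|\ge\ell$ by the mean value property. For $z\in\Omega_j$ at distance more than $\ell$ from $\di\Omega_j$, put
\[
v(z):=\int E(\zeta-z)\,d\sigma(\zeta).
\]
In a cylindrical end $v$ is periodic, so in both cases $v$ is a function on a neighborhood in $X$ of the puncture. By \eqref{mean},
\begin{equation}\label{v}
\Delta v\ge\sigma+\ve\,dA,\qquad\text{that is,}\qquad\Delta(\vp+v)\ge2\pi\delta_\Gamma+\ve\,dA .
\end{equation}
The term $\Delta\vp$ contributes a bounded amount to $v(z)$, and each $\gamma\in\Gamma\cap D_\ell(z)$ contributes $\log|z-\gamma|^2+O(1)$. By separation the number of these points is bounded, and all but the nearest are bounded away from $z$. Thus $v=\log d_\Gamma^2+O(1)$.

Next we extend $v$ to $X$. By the Weierstrass Theorem for open Riemann surfaces \cite[\S26]{f}, there is $T\in\co(X)$ whose zeros are simple and form the set $\Gamma$. Let $\chi\in\sC^\infty(X)$ equal $1$ near the punctures and be supported where $v$ is defined. Put
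\[
v_0:=\log|T|^2+\chi\cdot(v-\log|T|^2).
\]
The function $v-\log|T|^2$ has locally bounded Laplacian, so it is $\sC^1$. Therefore $v_0=\log d_\Gamma^2+O(1)$ on all of $X$, and
\[
\Delta(\vp+v_0)+{\rm R}(\omega)=2\pi\delta_\Gamma+\theta
\]
for a locally bounded form $\theta$. By \eqref{v}, there is $c>0$ with $\theta\ge2c\,\omega$ outside a compact set.

Finally we correct the curvature on that compact set. Choose $\eta_1\in\sC_0^\infty(X)$ with $\eta_1\ge0$ and $\theta+\eta_1\omega\ge2c\,\omega$ everywhere. Since $X$ has infinite area, there is $\eta_2\in\sC_0^\infty(X)$ with $0\le\eta_2\le c$ and $\int\eta_2\,\omega=\int\eta_1\,\omega$. Then $(\eta_1-\eta_2)\omega$ is a smooth form of integral zero on the compact surface $Y$, so it equals $\Delta q$ for some real $q\in\sC^\infty(Y)$ \cite[\S19]{f}. As $q$ is bounded, $\psi:=\vp+v_0+q$ has both required properties.
\end{proof}

\subsection{Proof of Theorem \ref{main}($+$)}

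Choose $\delta\in(0,1/2)$ so that the disks $\{|z_\gamma|<2\delta\}$, $\gamma\in\Gamma$, are disjoint. Let $\eta\in\sC_0^\infty(D_\delta(0))$ equal $1$ near $0$. Given $f\in\ell^2(\Gamma,e^{-\vp})$, define the smooth extension
\[
\tilde f:=\sum_{\gamma\in\Gamma}f(\gamma)\,\eta(z_\gamma)\,\frac{e_\gamma}{e_\gamma(\gamma)} .
\]
On the support of $\dbar\tilde f$ we have $d_\Gamma\ge c$, and hence $e^{-\psi}\le Ce^{-\vp}$. Lemma \ref{local}(a) therefore gives
\[
\int_X|\tilde f|^2e^{-\vp}\omega+\int_X|\dbar\tilde f|_\omega^2e^{-\psi}\omega\le C\|f\|_\Gamma^2 .
\]
By Theorem \ref{hormander}, there is a smooth $u$ with $\dbar u=\dbar\tilde f$ and $\int_X|u|^2e^{-\psi}\omega<\infty$. Near each $\gamma\in\Gamma$, the function $e^{-\psi}$ is comparable to $|z_\gamma|^{-2}$, which is not integrable, so $u(\gamma)=0$. Also $\|u\|<\infty$, because $\psi\le\vp+C$. Thus $F:=\tilde f-u$ belongs to $\sh^2(X,e^{-\vp}\omega)$ and extends $f$.
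\qed

\section{Necessity}\label{nec}

In this section $\Gamma$ is an interpolation sequence. We prove the following end-by-end form of Theorem \ref{main}($-$).

\begin{d-thm}\label{necessity}
The sequence $\Gamma$ is uniformly separated. Moreover, $D^+_{\vp,j}(\Gamma)<1$ if $U_j$ is Euclidean, and $D^+_{\vp,j}(\Gamma)\le1$ if $U_j$ is cylindrical.
\end{d-thm}

\subsection{The interpolation constant and uniform separation}

This step is standard. The pairs $(F,f)$ with $F|_\Gamma=f$ form a closed subspace of $\sh^2(X,e^{-\vp}\omega)\times\ell^2(\Gamma,e^{-\vp})$, which projects onto the second factor. By the Open Mapping Theorem, every $f$ has an extension $F$ with
\begin{equation}\label{constant}
\|F\|\le C\|f\|_\Gamma .
\end{equation}
For $\gamma\in\Gamma$, apply this to the datum that equals $e^{\vp(\gamma)/2}$ at $\gamma$ and $0$ elsewhere. By Lemma \ref{local}(a), the holomorphic function $F/e_\gamma$ has $L^2$ norm at most $C$ on $D_\gamma$, and modulus at least $c$ at $\gamma$. By the Cauchy estimates it has no zero in $\{|z_\gamma|<\delta\}$, for some $\delta>0$ independent of $\gamma$. Since $F$ vanishes on $\Gamma-\{\gamma\}$, the sequence is uniformly separated.

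\subsection{The main estimate}

A {\it test domain} of size $R\ge1$ and center $z\in\Omega_j$ is
\begin{enumerate}
\item[(i)] the disk $B=D_R(z)$, if $U_j$ is Euclidean, or
\item[(ii)] the band $B=\{|\re(\zeta-z)|<R\}/2\pi\ii\,\Z$, if $U_j$ is cylindrical.
\end{enumerate}
We require that $D_{R+4}(z)\subset\Omega_j$, so that all points of $\overline B$ are far. Let $|B|$ and $|\di B|$ denote the Euclidean area of $B$ and the length of its boundary. In both cases $|\di B|\le2|B|/R$.

\begin{prop}\label{key}
Let $B$ be a test domain of size $R$. Let $h$ be holomorphic on $B-\Gamma$, with at most simple poles on $\Gamma\cap B$, and assume that $\limsup_{\zeta\to\di B}|h|^2e^{\vp}\le1$. Then
\[
\frac1{|B|}\int_B|h|e^{\vp/2}\,dA\le\Big(\frac{C_0}{R}\Big)^{1/2},
\]
where $C_0\ge1$ is independent of $B$ and $h$.
\end{prop}

\begin{proof}
Let $g\in\sC_0^\infty(B-\Gamma)$ satisfy $|g|\le e^{\vp/2}$. By \eqref{curv} and Theorem \ref{hormander}, there is a smooth function $u_0$ on $X$ with
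\[
\dbar u_0=g\,d\bar\zeta\qquad\text{and}\qquad\|u_0\|^2\le C|B| .
\]
By separation, the disks $D_\gamma$, $\gamma\in\Gamma$, have bounded overlap, and at most $C|B|$ of them meet $B$. Summing Lemma \ref{local}(b) over $\Gamma$, we obtain $\|u_0\|_\Gamma^2\le C|B|$. Let $F$ be a holomorphic extension of $u_0|_\Gamma$ satisfying \eqref{constant}, and put $u:=u_0-F$. Then
\[
\dbar u=g\,d\bar\zeta,\qquad u|_\Gamma=0,\qquad\|u\|^2\le C|B| .
\]
Now integrate Lemma \ref{local}(b) over $p\in\di B$. A given point of $X$ lies in $D_p$ only for $p$ in a subset of $\di B$ of bounded length, so
\begin{equation}\label{trace}
\int_{\di B}|u|^2e^{-\vp}|d\zeta|\le C\|u\|^2+C|\di B|\le C|B| .
\end{equation}

Near each point of $\Gamma$ the function $u$ is holomorphic, and it vanishes at that point. Hence $uh$ is smooth on $B$, and $d(uh\,d\zeta)=2\ii\,gh\,dA$. Apply Stokes' Theorem on concentric disks or bands increasing to $B$. The boundary hypothesis on $h$, the Cauchy--Schwarz inequality and \eqref{trace} give
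\[
2\left|\int_Bgh\,dA\right|\le\int_{\di B}|u|e^{-\vp/2}|d\zeta|\le C|\di B|^{1/2}|B|^{1/2}\le\frac{C|B|}{\sqrt R}.
\]
The supremum of $|\int_Bgh\,dA|$ over all admissible $g$ is $\int_B|h|e^{\vp/2}dA$, and the proposition follows.
\end{proof}

\subsection{The density of an interpolation sequence}

Fix $R>C_0$, and let $B$ be any test domain of size $R$, with center $z$. We regard $\sigma=2\pi\delta_\Gamma-\Delta\vp$ as a measure on $B$. Let $G$ be the Green function of $B$, normalized by $\Delta G(\cdot,\xi)=-\delta_\xi$, and put
\[
P(\zeta):=\int_BG(\zeta,\xi)\,d\sigma(\xi),\qquad\tau(\zeta):=\int_BG(\zeta,\xi)\,dA(\xi).
\]
Both functions tend to $0$ at $\di B$, because $\Gamma\cap B$ is finite and $\Delta\vp$ is bounded. They satisfy $\Delta(P-\vp)=-2\pi\delta_\Gamma$ and $\Delta\tau=-dA$. By the symmetry of $G$,
\begin{equation}\label{fubini}
\int_B\tau\,d\sigma=\int_BP\,dA .
\end{equation}
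For $h\not\equiv0$ as in Proposition \ref{key}, concavity of the logarithm gives
\begin{equation}\label{log}
\frac1{|B|}\int_B\big(\log|h|^2+\vp\big)\,dA\le\log\frac{C_0}{R}<0 .
\end{equation}
It remains to choose $h$.

\subsubsection*{\sf Euclidean ends}
The function $P-\vp+\sum_{\gamma\in\Gamma\cap B}\log|\zeta-\gamma|^2$ is harmonic on the disk $B$. Hence there is a function $h$, holomorphic on $B$ except for simple poles on $\Gamma\cap B$, with
\[
\log|h|^2+\vp=P .
\]
Since $P$ vanishes on $\di B$, \eqref{log} applies. Here $\tau=\frac12(R^2-|\zeta-z|^2)$ and $\int_B\tau\,dA=\pi R^4/4$, so \eqref{fubini} and \eqref{log} give
\[
\frac{\int_B\tau\,d\sigma}{\int_B\tau\,dA}\le b:=\frac{4}{R^2}\log\frac{C_0}{R}<0 .
\]
This holds for every $z$ with $D_{R+4}(z)\subset\Omega_j$. In other words, $\sigma$ has $k$-mean at most $b$, where $k$ is the kernel proportional to $\max(R^2-|\zeta|^2,0)$. By Lemma \ref{density}(b),
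\[
D^+_{\vp,j}(\Gamma)\le1+b/M_0<1 .
\]

\subsubsection*{\sf Cylindrical ends}
Put $t:=\re(\zeta-z)$. The function $P-\vp+\sum_{\gamma\in\Gamma\cap B}\log|e^\zeta-e^\gamma|^2$ is harmonic on the band $B$, which is an annulus in the coordinate $e^\zeta$. It is therefore a real multiple of $t$ plus the real part of a holomorphic function on $B$. For $n\in\Z$, the function $e^{n(\zeta-z)}$ is holomorphic on $B$ and has $\log|e^{n(\zeta-z)}|^2=2nt$. So there are $\lambda\in[-1,1]$ and a function $h$, holomorphic on $B$ except for simple poles on $\Gamma\cap B$, with
\[
\log|h|^2+\vp=P+\lambda t-R .
\]
The right side is at most $0$ on $\di B$, so \eqref{log} applies. Since $t$ has mean zero on $B$, we get $\int_BP\,dA\le R|B|=4\pi R^2$. Here $\tau=R^2-t^2$ and $\int_B\tau\,dA=8\pi R^3/3$, so \eqref{fubini} gives
\[
\frac{\int_B\tau\,d\sigma}{\int_B\tau\,dA}\le\frac{3}{2R}.
\]
Again this holds for every $z$ with $D_{R+4}(z)\subset\Omega_j$. Lifting $B$ to a rectangle in $\Omega_j$, we see that $\sigma$ has $k$-mean at most $3/(2R)$, where $k$ is proportional to $R^2-(\re\zeta)^2$ on $\{|\re\zeta|<R,\ -\pi\le\im\zeta<\pi\}$ and vanishes elsewhere. By Lemma \ref{density}(b),
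\[
D^+_{\vp,j}(\Gamma)\le1+\frac{3}{2m_0R}.
\]
As $R>C_0$ is arbitrary, $D^+_{\vp,j}(\Gamma)\le1$. Theorem \ref{necessity} is proved, and with it Theorem \ref{main}.
\qed

\end{document}
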